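\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[The Preservation Theorem for Infinitary Polymorphisms]{A Short Proof
of the Preservation Theorem for Infinitary Polymorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodirsky, Hils and Martin proved that every constraint satisfaction problem
has a template whose primitive positive definable relations are exactly its
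first-order definable relations that are preserved by all polymorphisms of
countable arity. They obtain the template from a tower of $\aleph_1$
increasingly saturated models, and each polymorphism from a further
transfinite induction along the tower.

We give a proof without the tower and without these inductions. Inside one
saturated model, we take a maximal family of partial polymorphisms that are
defined on the set they themselves generate. This set is the template.

The proof also bounds the size of the template. For a countable structure it
gives cardinality at most $2^\omega$, without the continuum hypothesis, and
we show that this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

An instance of the \emph{constraint satisfaction problem} $\CSP(\A)$ is a
primitive positive (pp) sentence, and the question is whether it holds in the
\emph{template} $\A$, a fixed structure with a finite relational signature.
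For finite and for $\omega$-categorical templates, the complexity of this
problem can be studied algebraically, because pp-definability is the same as
invariance under polymorphisms \cite{Geiger,BKKR,BN}. For other templates this
equivalence may fail.

\medskip\noindent\textbf{Primitive positive definability.}
The preservation theorem of Bodirsky, Hils and Martin \cite{BHM} recovers the
equivalence for first-order (fo) definable relations. It says that every
structure $\A$ over a countable signature has an elementary extension $\M$
with
\begin{equation}\label{eq:main}
\Inv(\Pol^\omega(\M))\cap\langle\M\rangle_{\mathrm{fo}}
 =\langle\M\rangle_{\mathrm{pp}}.
\end{equation}
More precisely, \eqref{eq:main} holds in every $\omega$-saturated structure
with the \emph{homomorphism lifting property} \cite[Theorem~3.5]{BHM}, and
every structure has an elementary extension of that kind
\cite[Lemma~3.3]{BHM}. We prove both statements in full.

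The difficulty lies in the second statement, and it is a circularity. To
define a homomorphism $\M^\omega\to\M$ point by point, one wants $\M$ to be
saturated in the cardinality of $M^\omega$. But making $\M$ more saturated
also enlarges $M^\omega$. The solution in \cite{BHM} has three layers.
\begin{enumerate}
\item A transfinite recursion extends partial maps to homomorphisms into a
saturated structure.
\item An elementary chain $(\M_\alpha)_{\alpha<\aleph_1}$ is built, with
$\M_{\alpha+1}$ saturated in the cardinality of $M_\alpha^\omega$.
\item An induction along the chain applies the first layer repeatedly, to get
compatible homomorphisms $\M_\alpha^\omega\to\M_{\alpha+1}$. At each step,
pp-sentences are transferred between several models and their powers. Limit
steps need care, as $\omega$-th powers do not commute with countable unions.
\end{enumerate}

\medskip\noindent\textbf{The new argument.}
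We let the polymorphisms generate the model. Take $\kappa=\kappa^\omega\geq|A|$
and a single $\kappa^+$-saturated $\C\succeq\A$. A family of partial
polymorphisms of $\C$, together with Skolem functions, generates a subset of
$C$ from $A$. However the family is chosen, this subset has at most $\kappa$
elements, since there are only $\kappa$ terms. Now admit only those families
whose maps, apart from finitely many prescribed values, take their arguments
from the generated set. Such maps have size at most $\kappa$, so saturation
always allows one more value. Hence a maximal family is total on the set it
generates, and that set is $\M$.

Of the three layers, only the addition of one value to a partial map remains.
The argument also gives $|M|\leq 2^\omega$ for countable $\A$, which
\cite{BHM} obtains under the continuum hypothesis.
Section~\ref{sec:tight} shows that no smaller bound is possible.

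\medskip\noindent\textbf{Related work.}
The closest work is \cite{BHM}, and we know of no later proof of its
preservation theorem. One could replace its chain by a special model
\cite{MV} of suitable cardinality. This only moves the work, since the
existence and universality of special models rest on a similar tower and a
recursion along it.

Several of our ingredients are old. Lemma~\ref{lem:point} is the usual
``forth'' step, and is the successor step of \cite[Lemma~2.1]{BHM}. Closing
under witnesses is Skolem's method, and Lemma~\ref{lem:count} is the standard
count for algebras with infinitary operations; see \cite{Slominski}. The proof
of Theorem~\ref{thm:pres} is a condensed form of the one in \cite{BHM}, which
adapts the classical argument of \cite{Geiger,BKKR}. Our contribution is the
construction in Theorem~\ref{thm:exist}, together with the cardinality bound
and its optimality. Extension properties for partial polymorphisms of finite
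arity are studied in \cite{Pech}. Galois connections for infinitary
operations, with infinitary constructions on the relational side as well,
appear in \cite{Poizat,Izawa}.

\section{Preliminaries}

\subsection{Models and polymorphisms}
Signatures consist of relation symbols and constants. The structures
$\A,\B,\C,\M$ have domains $A,B,C,M$. A \emph{pp-formula} is built from atomic
formulas, including equalities and $\bot$, by conjunction and existential
quantification. We write $\langle\B\rangle_{\mathrm{pp}}$ and
$\langle\B\rangle_{\mathrm{fo}}$ for the sets of relations that are pp- and
fo-definable in $\B$ without parameters.

An \emph{$\omega$-polymorphism} of $\B$ is a homomorphism from the direct
power $\B^\omega$ to $\B$. The set $\Inv(\Pol^\omega(\B))$ consists of the
finitary relations that are preserved by all $\omega$-polymorphisms, applied
componentwise. Polymorphisms of finite arity are covered by adding dummy
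arguments.

Homomorphisms preserve pp-formulas. Also, by choosing witnesses in each
coordinate, we have for every pp-formula $\theta$ that
\begin{equation}\label{eq:prod}
\B^\omega\models\theta(s_1,\dots,s_n)\iff
\B\models\theta(s_1(i),\dots,s_n(i))\text{ for all }i<\omega.
\end{equation}
These two observations give
$\langle\B\rangle_{\mathrm{pp}}\subseteq\Inv(\Pol^\omega(\B))$.

A structure is \emph{$\mu$-saturated} if it realizes every set of formulas in
one free variable, with fewer than $\mu$ parameters, that is finitely
satisfiable in it. We quote only the following textbook results.

\begin{fact}[see \cite{Hodges}, Sections 2.5, 8.1 and 8.2]\label{fact}\
\begin{enumerate}
\item[(a)] For every infinite cardinal $\mu$, every structure has a
$\mu$-saturated elementary extension.
\item[(b)] \textup{(Tarski--Vaught.)} Let $\M$ be a substructure of $\C$.
Suppose that every formula $\psi(x)$ with parameters in $M$ that has a
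solution in $\C$ has one that lies in $M$. Then $\M\preceq\C$.
\item[(c)] An $\omega$-saturated structure realizes every set of
parameter-free formulas in finitely many free variables that is finitely
satisfiable in it.
\end{enumerate}
\end{fact}

\subsection{Generated sets}

\begin{lem}\label{lem:count}
Let $\kappa=\kappa^\omega$ be infinite. The closure of a set $X$ of size at
most $\kappa$ under at most $\kappa$ partial operations of countable arity has
size at most $\kappa$.
\end{lem}
\begin{proof}
Form terms inductively from the elements of $X$ and symbols for the
operations. Each term has at most one value, and the values form a closed set
containing $X$. A term is determined by its parse tree, which is a subset of
the countable set $\omega^{<\omega}$ labelled by elements of $X$ and operation
symbols. So there are at most $\kappa^\omega=\kappa$ terms.
\end{proof}

\section{Primitive positive definability}

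\subsection{Constructing the template}

\begin{defi}
A \emph{pp-map} of $\B$ is a set $g\subseteq B^\omega\times B$ such that, for
all $n\geq0$, all $(s_1,b_1),\dots,(s_n,b_n)\in g$ and all pp-formulas
$\theta$,
\[
\B^\omega\models\theta(s_1,\dots,s_n)\ \Longrightarrow\
\B\models\theta(b_1,\dots,b_n).
\]
The structure $\B$ has the \emph{homomorphism lifting property} if every
finite pp-map of $\B$ extends to an $\omega$-polymorphism.
\end{defi}

This is the property of \cite[Definition~3.1]{BHM} in different words. We note
three immediate facts.
\begin{enumerate}
\item[(P1)] A pp-map is a partial function, because $x_1=x_2$ is a pp-formula.
The total pp-maps are the $\omega$-polymorphisms.
\item[(P2)] The union of a non-empty chain of pp-maps is a pp-map.
\item[(P3)] If $\M\preceq\C$, then by \eqref{eq:prod} a subset of
$M^\omega\times M$ is a pp-map of $\M$ iff it is a pp-map of $\C$.
\end{enumerate}

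\begin{lem}\label{lem:point}
Let $\mu$ be infinite, let $\C$ be $\mu$-saturated, and let $g$ be a pp-map of
$\C$ with $|g|<\mu$. For every $s\in C^\omega$ there is a $c\in C$ such that
$g\cup\{(s,c)\}$ is a pp-map.
\end{lem}
\begin{proof}
We need $c$ to satisfy all formulas $\theta(x,g(s_1),\dots,g(s_n))$ where
$\theta$ is pp, $s_1,\dots,s_n\in\dom g$ and
$\C^\omega\models\theta(s,s_1,\dots,s_n)$. These formulas involve fewer than
$\mu$ parameters and are closed under conjunction. Each has a solution,
because $g$ preserves the pp-formula $\exists x\,\theta$. By saturation they
have a common solution.
\end{proof}

We come to the construction. It works for every signature $\tau$. When $\tau$
is countable, the condition $\kappa\geq2^{|\tau|}$ below is automatic.

\begin{thm}\label{thm:exist}
Let $\A$ be a $\tau$-structure, and let $\kappa=\kappa^\omega$ be an infinite
cardinal with $\kappa\geq|A|$ and $\kappa\geq2^{|\tau|}$. Then $\A$ has an
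elementary extension $\M$ of cardinality at most $\kappa$ that is
$\aleph_1$-saturated and has the homomorphism lifting property.
\end{thm}
\begin{proof}
Fix a $\kappa^+$-saturated $\C\succeq\A$. For each set $\Sigma$ of formulas
with free variables among $x,y_0,y_1,\dots$, fix a function
$w_\Sigma\colon C^\omega\to C$ such that $w_\Sigma(s)$ realizes $\Sigma(x,s)$
whenever some element of $\C$ does. There are $2^{|\tau|+\omega}\leq\kappa$
sets $\Sigma$.

A \emph{system} is a family $F=(f_p)$, indexed by the finite pp-maps $p$ of
$\C$, in which $f_p$ is a pp-map of $\C$ extending $p$. We order systems by
inclusion in each component. Let $M_F$ be the closure of $A$ under the
functions $w_\Sigma$ and the partial operations
\begin{equation}\label{eq:ops}
(s_1,b_1,\dots,s_n,b_n,s)\longmapsto f_{\{(s_1,b_1),\dots,(s_n,b_n)\}}(s)
\qquad(n\geq0).
\end{equation}
Each of these takes countably many elements of $C$ as arguments, so
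$|M_F|\leq\kappa$ by Lemma~\ref{lem:count}. Moreover, $F\leq F'$ implies
$M_F\subseteq M_{F'}$. Call $F$ \emph{grounded} if
\[
\dom f_p\subseteq\dom p\cup(M_F)^\omega\qquad\text{for every }p.
\]
The system with $f_p=p$ for all $p$ is grounded. So is the componentwise union
of a non-empty chain of grounded systems, by (P2) and because $M_F$ grows with
$F$. By Zorn's lemma there is a maximal grounded system $F$. Set $M:=M_F$.

(Totality.) Each $f_p$ is defined on all of $M^\omega$. Indeed, let
$s\in M^\omega$. Groundedness gives $|f_p|\leq\kappa^\omega=\kappa$, so by
Lemma~\ref{lem:point} some $f_p\cup\{(s,c)\}$ is a pp-map. Putting it in place
of $f_p$ gives a grounded system $F'\geq F$. By maximality $F'=F$, and so
$s\in\dom f_p$.

(Saturation.) Let $\M$ be the substructure of $\C$ on $M$. Since $M$ is closed
under the $w_\Sigma$, any set of formulas in $x$ with countably many
parameters from $M$ that is realized in $\C$ is realized there by an element
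of $M$. For single formulas, this and Fact~\ref{fact}(b) give $\M\preceq\C$,
hence $\A\preceq\M$. It then also shows that $\M$ inherits
$\aleph_1$-saturation from $\C$.

(Lifting.) Let $p$ be a finite pp-map of $\M$. By (P3) it is a pp-map of $\C$.
Its extension $f_p$ is defined on $M^\omega$, and it maps $M^\omega$ into $M$
because $M$ is closed under \eqref{eq:ops}. By (P3) and (P1), the restriction
of $f_p$ to $M^\omega$ is an $\omega$-polymorphism of $\M$ extending $p$.
\end{proof}

\subsection{The preservation theorem}

\begin{thm}\label{thm:pres}
Let $\M$ be an $\omega$-saturated structure over a countable signature that
has the homomorphism lifting property. Then
\[
\Inv(\Pol^\omega(\M))\cap\langle\M\rangle_{\mathrm{fo}}
 =\langle\M\rangle_{\mathrm{pp}}.
\]
\end{thm}
\begin{proof}
(Backwards.) The inclusion from right to left was noted after \eqref{eq:prod}.

(Forwards.) Let $R\in\Inv(\Pol^\omega(\M))$ be defined by
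$\varphi(x_1,\dots,x_k)$. If $R$ is empty, then $\bot$ defines it. Otherwise,
let $\Psi$ be the set of pp-formulas in $x_1,\dots,x_k$ that hold throughout
$R$. As there are only countably many pp-formulas, we can choose tuples
$r^0,r^1,\ldots\in R$ such that every pp-formula in $x_1,\dots,x_k$ outside
$\Psi$ fails at some $r^i$. Put $s_j:=(r^i_j)_{i<\omega}$. By \eqref{eq:prod},
the pp-formulas true of $(s_1,\dots,s_k)$ in $\M^\omega$ are exactly those in
$\Psi$.

If $(b_1,\dots,b_k)$ satisfies $\Psi$, then $\{(s_1,b_1),\dots,(s_k,b_k)\}$ is
therefore a pp-map, and it extends to an $\omega$-polymorphism. This
polymorphism sends the tuples $r^0,r^1,\dots$ to $(b_1,\dots,b_k)$, so
$(b_1,\dots,b_k)\in R$. Thus $\Psi\cup\{\neg\varphi\}$ is not realized in
$\M$. Since $\Psi$ is non-empty and closed under conjunction,
Fact~\ref{fact}(c) gives a single $\psi\in\Psi$ that implies $\varphi$ in
$\M$. This $\psi$ defines $R$.
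\end{proof}

The following corollary contains Corollaries 3.6--3.8 of \cite{BHM}.

\begin{cor}\label{cor}
Let $\A$ be a structure over a countable signature.
\begin{enumerate}
\item Some $\M\succeq\A$ of cardinality at most $(|A|+\omega)^\omega$
satisfies \eqref{eq:main}. If the signature is finite, then
$\CSP(\M)=\CSP(\A)$.
\item An fo-formula is equivalent in $\A$ to a pp-formula iff, in every
elementary extension of $\A$, it is preserved by all $\omega$-polymorphisms.
\item Suppose that $\A$ has infinite cardinality $\kappa=\kappa^\omega$, and
that it is $\kappa$-saturated or has a $\kappa$-categorical theory. Then $\A$
itself satisfies \eqref{eq:main}.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) combines Theorems~\ref{thm:exist} and~\ref{thm:pres}. Part (2)
follows, since the equivalence of two given formulas is expressed by an
fo-sentence. In (3), if the theory is $\kappa$-categorical, then the structure
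$\M$ from (1) is isomorphic to $\A$. If $\A$ is $\kappa$-saturated, list
$A^\omega$ in order type $\kappa$. By Lemma~\ref{lem:point} and (P2), any
finite pp-map can be extended along this list, so Theorem~\ref{thm:pres}
applies to $\A$.
\end{proof}

\begin{rem}
A footnote in \cite{BHM} extends the theorem to signatures of infinite size
$\lambda$, using polymorphisms of arity $\lambda$. Our proofs of
Theorems~\ref{thm:exist} and~\ref{thm:pres} give this as well. Replace
$\omega$-th powers by $\lambda$-th powers throughout, and take
$\kappa=\kappa^\lambda$. The parse trees in Lemma~\ref{lem:count} then lie in
$\lambda^{<\omega}$, which has size $\lambda$. There are $2^\lambda\leq\kappa$
sets $\Sigma$, and there are at most $\lambda$ pp-formulas.
\end{rem}

\subsection{Tightness of the cardinality bound}\label{sec:tight}

The proof is now complete. We add an example showing that the bound in
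Corollary~\ref{cor}(1) is sharp for countable structures. Its unary relations
come from \cite[Proposition~3.9]{BHM}, where they show that polymorphisms of
finite arity do not suffice.

\begin{prop}\label{prop:tight}
There is a countable structure $\A$ over a countable signature such that
\eqref{eq:main} fails in every $\M\succeq\A$ with $|M|<2^\omega$.
\end{prop}
\begin{proof}
Let $\A:=(\mathbb N;H,U_1,U_2,\dots)$, where
$U_j:=\mathbb N\setminus\{0,j\}$ and $H(x,y,u,v)$ is the relation
$x=y\rightarrow u=v$. Let $P(x)$ be the formula $U_1(x)\vee U_2(x)$, which
defines $\mathbb N\setminus\{0\}$.

($P$ is not pp-definable.) In a $(2^\omega)^+$-saturated $\C\succeq\A$, at
least $2^\omega$ elements lie in all the $U_j$. Put $a:=(1,2,3,\dots)$. Choose
an injection $h\colon\mathbb N^\omega\to C$ that sends $a$ to $0$ and every
other sequence to such an element. It preserves $H$ because it is injective,
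and it preserves $U_j$ because $\A^\omega\not\models U_j(a)$. If a pp-formula
$\theta$ were equivalent to $P$, then $\A^\omega\models\theta(a)$, whence
$\C\models\theta(0)$ and $\A\models P(0)$, which is false. So $P$ has no
pp-definition in $\A$, nor in any elementary extension.

($P$ is invariant.) Let $\M\succeq\A$ with $|M|<2^\omega$, and let $f$ be an
$\omega$-polymorphism of $\M$. For $r\in\{0,1\}^\omega$ put
$s_r(i):=\sum_{l<i}r(l)2^l$. There are $r\neq r'$ with $f(s_r)=f(s_{r'})$, and
the set $E$ of coordinates where $s_r$ and $s_{r'}$ agree is finite. If
$t,t'\in M^\omega$ agree on $E$, then $\M^\omega\models H(s_r,s_{r'},t,t')$,
and so $f(t)=f(t')$.

Now let every entry of $t$ satisfy $P$. In $\A$, and hence in $\M$, an element
satisfying $P$ lies outside at most one $U_j$. So some $U_j$ contains $t(i)$
for all $i\in E$. Let $t'$ agree with $t$ on $E$ and equal $j+1$ elsewhere.
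All entries of $t'$ lie in $U_j$. Hence $f(t)=f(t')$ lies in $U_j$, and so it
satisfies $P$.
\end{proof}

\section{Concluding remarks and open problems}

The preservation theorem needs one saturated extension, a count of terms and
one application of Zorn's lemma. The results of \cite{BHM} on cores and on
$\omega$-categorical templates are independent of this theorem, and we have
not treated them.

The structure in Proposition~\ref{prop:tight} has an infinite signature. We
leave open whether cardinality $2^\omega$ is also necessary for some countable
structure with a finite signature.

\begin{thebibliography}{10}

\bibitem{BHM}
M.~Bodirsky, M.~Hils and B.~Martin.
On the scope of the universal-algebraic approach to constraint satisfaction.
\emph{Logical Methods in Computer Science} 8(3:13) (2012), 1--30.
arXiv:0909.5097.

\bibitem{BN}
M.~Bodirsky and J.~Ne\v{s}et\v{r}il.
Constraint satisfaction with countable homogeneous templates.
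\emph{Journal of Logic and Computation} 16(3) (2006), 359--373.

\bibitem{BKKR}
V.~G. Bodnar\v{c}uk, L.~A. Kalu\v{z}nin, V.~N. Kotov and B.~A. Romov.
Galois theory for Post algebras, I and II.
\emph{Cybernetics} 5 (1969).

\bibitem{Geiger}
D.~Geiger.
Closed systems of functions and predicates.
\emph{Pacific Journal of Mathematics} 27 (1968), 95--100.

\bibitem{Hodges}
W.~Hodges.
\emph{A Shorter Model Theory}.
Cambridge University Press, 1997.

\bibitem{Izawa}
S.~Izawa.
Infinitary version of Pol-Inv Galois connection.
arXiv:1310.1849 (2013).

\bibitem{MV}
M.~Morley and R.~Vaught.
Homogeneous universal models.
\emph{Mathematica Scandinavica} 11 (1962), 37--57.

\bibitem{Pech}
C.~Pech and M.~Pech.
On polymorphism-homogeneous relational structures and their clones.
arXiv:1305.1159 (2013).

\bibitem{Poizat}
B.~Poizat.
Th\'eorie de Galois pour les alg\`ebres de Post infinitaires.
\emph{Z. Math. Logik Grundlag. Math.} 27 (1981), 31--44.

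\bibitem{Slominski}
J.~S{\l}omi\'nski.
The theory of abstract algebras with infinitary operations.
\emph{Rozprawy Matematyczne} 18 (1959).

\end{thebibliography}

\end{document}
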